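\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\head}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\medskip}
\newcommand{\eop}{{\hfill $\Box$}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\title{The closest stable nonnegative matrix\\ within a polylogarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the global problem of finding the closest stable non-negative matrix in the Frobenius norm and in the Euclidean operator norm. For both norms we give a randomized algorithm that returns a stable non-negative matrix whose distance to the input is within a factor $(\log N)^{O(1)}$ of the global minimum. Here $N$ is the length of the input, and the running time is $N^{O(\log N/\log\log N)}$. For each fixed $\varepsilon>0$, the factor $O(N^{\varepsilon})$ is reached in polynomial time. The input is an arbitrary non-negative matrix, and the stability constraint is met exactly. The same results hold for the Hurwitz stability of Metzler matrices. They follow from a rounding theorem for Lyapunov vectors that controls polynomially many costs at once.

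\smallskip
\begin{flushright}
\textbf{AMS 2020} {\em subject classification: 15B48, 90C26, 68W25, 93D09}
\end{flushright}
\end{abstract}

\head{1. Introduction}

A positive linear system obtained from data may be unstable although the process it describes is stable. One then looks for the smallest correction that restores stability and keeps positivity. For a non-negative $d\times d$ matrix $A$ this is the {\em positive stabilizing problem}
\begin{equation}\label{eq.prob}
\left\{
\begin{array}{l}
\|X-A\|\ \to\ \min\\[1mm]
\rho(X)\le 1,\quad X\ge 0,
\end{array}
\right.
\end{equation}
where $\rho$ is the spectral radius. We call $X$ stable if $\rho(X)\le1$.

The feasible set is not convex, and what is known depends on the norm. Nesterov and Protasov~\cite{NP} found the global minimum in the max norm and in the $L_1$ and $L_\infty$ operator norms. For the Frobenius norm, Guglielmi and Protasov~\cite{GP} gave a local relaxation method and proved that a strictly positive local minimum is global. They also showed that there may be exponentially many local minima. Other local methods are given in~\cite{A} for Metzler matrices and in~\cite{GS,ONVD} without sign constraints. The recent survey~\cite[Section 8.4.2]{NoP} lists global methods for~\eqref{eq.prob} only in the three norms of~\cite{NP}. For the Frobenius and Euclidean norms, the solution in the max norm gives the approximation factor $d$. We know of no published guarantee better than a power of $d$.

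We show that a polylogarithmic factor can be achieved in both norms. The matrix $A$ is rational, and $N\ge d$ is the length of its binary encoding.

\begin{theorem}\label{th.main}
Let $\|\cdot\|$ be the Frobenius norm or the Euclidean operator norm, and let $\sigma_*$ be the minimum in~\eqref{eq.prob}. There is a randomized algorithm that, given $A\ge0$ and an integer $r\ge1$, runs in time $N^{O(r)}$ and returns a rational matrix $X\ge0$ with $\rho(X)\le1$ such that, with probability at least $2/3$,
$$
\|X-A\|\ \le\ C\,\bigl(N^{1/r}\log N\bigr)^{C}\,\sigma_* ,
$$
where $C$ is an absolute constant. In particular, one obtains the factor $(\log N)^{O(1)}$ in time $N^{O(\log N/\log\log N)}$, and the factor $O(N^\varepsilon)$ in polynomial time for every fixed $\varepsilon>0$.
\end{theorem}

The error is purely relative, even if $\sigma_*$ is exponentially small. In the Frobenius norm a constant factor is not to be expected (Section~5). The result concerns complexity, and we have not tried to make the constant $C$ small. Whether the polylogarithmic factor can be reached in polynomial time is left open.

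The proof works with logarithms of Lyapunov vectors, that is, of vectors $u>0$ with $Xu\le u$. A convex relaxation gives only averages of such logarithms, and an average of cheap solutions may require large changes in all entries of $A$. We rebuild the average by a min-max formula from functions that need to be correct at two points only. After conditioning on those two points, the solutions split into disjoint classes, and most of the probability goes to classes of a smaller range. We treat the classes recursively and recombine them by a random mean, in which each class is active with roughly its own probability. As the classes are disjoint, the losses at different levels of the recursion add up instead of multiplying.

Several ingredients are classical. The relaxation is of Sherali--Adams type~\cite{SA}, and convexity in logarithmic coordinates goes back to Kingman~\cite{K}. Two-point interpolation followed by a min-max is the Kakutani--Krein argument for the lattice Stone--Weierstrass theorem. Random shifts are used to make near ties rare, as in Miller, Peng and Xu~\cite{MPX}. Rounding along a tree of conditionings to control many costs was used for paths by Li, Xu and Zhang~\cite{LXZ}.

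Section~2 states the rounding theorem, and Section~3 proves it. In Section~4 we derive Theorem~\ref{th.main}. Section~5 discusses lower bounds and Section~6 the Hurwitz stability. Three auxiliary lemmas are proved in the Appendix.

\head{2. Framework}

Inequalities between vectors or matrices are entrywise, $s_+=\max\{s,0\}$, and $\one$ is the vector of ones. We write $\|\cdot\|_F$ and $\|\cdot\|_2$ for the two norms and $(c,x)$ for the scalar product. The {\em soft maximum} of numbers $y_k$ is $\log\sum_k e^{y_k}$.

Let $B$ be a non-negative matrix indexed by a finite set $V$ of {\em nodes}. For $\tau\ge0$ we put
$$
\cP(\tau)\ =\ \Bigl\{y\in\re^V:\ \sum_j B_{ij}e^{y_j}\le e^{\tau+y_i}\ \mbox{ for all } i\Bigr\}.
$$
This set is convex by H\"older's inequality. It is also closed under three {\em basic operations}: adding the same constant to all coordinates, the coordinatewise minimum, and the coordinatewise soft maximum. Changing each coordinate by at most $\zeta$ takes $\cP(\tau)$ into $\cP(\tau+2\zeta)$.

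\begin{defi}
A link system consists of a rational matrix $B\ge0$, a set of ordered pairs of nodes $e=(e^+,e^-)$ called links, and a list of non-negative rational vectors $c=(c_e)$ called budgets. The excess of a link at $y\in\re^V$ is $s_e(y)=(y_{e^+}-y_{e^-})_+$. A vector $y$ is a witness if
$$
\sum_{e:\ s_e(y)>0}c_e\ \le\ 1\qquad\mbox{for every budget } c .
$$
\end{defi}

In Section~4 a link with positive excess will stand for a part of an entry of $A$ that is removed. Fix a number $\zeta$ such that $1/\zeta$ is a positive integer. For an integer $L\ge12$, let $\Gamma_L=\zeta\z\cap[-L,L]$.

\begin{theorem}\label{th.round}
Let a link system, a vector $y^0\in\cP(3\zeta)\cap\Gamma_L^V$ and an integer $r\ge1$ be given. Let $n$ bound both $L/\zeta$ and the length of the system. Suppose that $\cP(3\zeta)\cap\Gamma_L^V$ contains a witness. Then in time $n^{O(r)}$ one can compute a random vector $y\in\cP(\tau)$, $\tau=O(\zeta\log n)$, with the following property. With probability at least $2/3$ there are numbers $\phi_e\ge0$ such that
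$$
\min\{1,s_e(y)\}\le\phi_e+O(\zeta\log n),\qquad (c,\phi)\le\bigl(n^{1/r}\log n\bigr)^{O(1)}
$$
for all links $e$ and all budgets $c$. If there is no such witness, the algorithm either stops without output or still returns a vector of $\cP(\tau)$.
\end{theorem}

\head{3. The rounding theorem}

Theorem~\ref{th.round} is obtained by iterating one step. For $n\ge100$ we set
\begin{equation}\label{eq.par}
\Lambda=\lceil100\log n\rceil,\qquad \Lambda^3\le K\le n\Lambda^3,\qquad D=\lceil 5\log n/\log K\rceil ,
\end{equation}
where the integer $K$ is a free parameter. Note that $D+1\le\Lambda$.

\begin{prop}\label{p.step}
Let $n\ge100$ bound $L/\zeta$ and the length of the link system and of the rational number $\tau$. Let $y^0\in\cP(\tau)\cap\Gamma_L^V$ be given, and suppose that this set contains a witness. In time $n^{O(D)}$ one can compute a random vector $y^1\in\cP(\tau+5\zeta)\cap\Gamma_{2L}^V$ such that
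\begin{equation}\label{eq.step}
s_e(y^1)\ \le\ \theta_e\,s_e(y^0)+\eta_e+3\zeta\qquad\mbox{for all } e .
\end{equation}
Here $\theta_e\in[0,1]$ and $\eta_e\ge0$ are random, $\E\,\theta_e\le17/18$, and with probability at least $1-1/n$ we have $\sum_ec_e\min\{1,\eta_e\}\le K^{14}$ for all budgets $c$.
\end{prop}

\head{3.1. Auxiliary facts}

For $\kappa,s\ge0$ we put $\varphi_\kappa(s)=\min\{1,s\}+\kappa s$. This function is increasing and subadditive. A weighted mean reacts to every change of each argument. The first lemma replaces it by a random function that reacts to the $k$th argument only with probability about $p_k$.

\begin{lemma}\label{l.mean}
Let $R>0$, and let $p_1,\dots,p_J>0$ have sum one. There is a random function $M:\re^J\to\re$, built from the coordinates by basic operations, with the following properties.

{\rm (i)} Always $\ 0\le M(y)-\sum_kp_ky_k\le J(R+1)$.

{\rm (ii)} Let $y,y'$ and $a,b\ge0$ be fixed vectors with $y-y'\le a+b$. Then $M(y)-M(y')\le\sum_k(a_k'+b_k')$ for random numbers $a_k',b_k'\ge0$ such that
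$$
a_k'\le a_k,\qquad \E\,b_k'=p_kb_k,\qquad \E\,\varphi_\kappa(a_k')\le p_k\,\varphi_{\kappa+3J/R}(a_k)\quad\mbox{for all }\kappa\ge0 .
$$
\end{lemma}

A {\em Gumbel variable of scale} $\nu$ has the distribution function $\exp(-e^{-t/\nu})$. It lies outside $[-\Lambda\nu,\Lambda\nu]$ with probability at most $2e^{-\Lambda}$.

\begin{lemma}\label{l.ties}
Let $X_i=d_i+\xi_i$ for finitely many $i$, where the $d_i$ are fixed and the $\xi_i$ are independent Gumbel variables of scale $\nu$. Let $Q$ be the number of indices $i$ with $X_i\ge\max_jX_j-8\nu/K$. There is an event $\mathcal G$ of probability at least $1-2e^{-\Lambda}$ such that $Q\le\Lambda$ on $\mathcal G$ and
$$
\E\bigl[\,Q\,1_{\mathcal G}\ \big|\ \max\nolimits_jX_j\bigr]\ \le\ 1+9/\Lambda^2 .
$$
\end{lemma}

Both lemmas are proved in the Appendix.

\head{3.2. The linear relaxation}

The unknowns are probability distributions on $\Gamma_L^U$, one for each $U\subset V$ with $|U|\le2D+2$. They must have consistent marginals, and we denote them all by $\mu$. For every $U$ with $|U|\le2D$ and every $\alpha\in\Gamma_L^U$ of positive probability, we require two conditions.

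\smallskip
\noindent (R1) $\ \sum_ec_e\,\mu(y_{e^+}>y_{e^-}\mid y_U=\alpha)\le1$ for every budget $c$.

\smallskip
\noindent (R2) For all $t\in\Gamma_{3L}$ and $\ell\in\Gamma_L$, the set $\cP(\tau+\zeta)$ contains the vector
$$
\Phi_i\ =\ \E_\mu\Bigl[\min\bigl\{\log(e^{y^0_i}+e^{y_i-t}),\ y_i^0+\ell\bigr\}\ \Big|\ y_U=\alpha\Bigr],\qquad i\in V .
$$

The point mass at the witness satisfies (R1). It satisfies (R2) even with $\cP(\tau)$, because $\Phi$ is then obtained from the witness and $y^0$ by basic operations.

This margin allows us to use a rational linear program. In the inequality $\sum_j\exp(\Phi_j-\Phi_i+\log B_{ij}-\tau)\le1+\zeta/2$, we replace the exponential by a maximum of $n^{O(1)}$ non-decreasing affine functions that approximates it on $(-\infty,2]$ within $\zeta/(10n)$. We introduce one auxiliary variable per term and round all coefficients with accuracy $n^{-O(1)}$. The resulting constraint holds if $\Phi\in\cP(\tau)$, and it implies $\Phi\in\cP(\tau+\zeta)$. After multiplication by $\mu(y_U=\alpha)$ all constraints are linear. Hence a solution $\mu$ is found in time $n^{O(D)}$. If the program is infeasible, the algorithm stops. The witness is not used again.

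A {\em point} is a pair $z=(i,t)$ with $i\in V$ and $t\in\zeta\z\cap[-4L,3L]$. It stands for the variable $y_i-t$, which we also denote by $z$. The set $Z$ of points has at most $8n^2$ elements. Let $I_0=\zeta\z\cap[-3L,2L]$.

\begin{defi}
A function $f:Z\to\re$ is admissible if $f(i,t)$ is non-increasing and $1$-Lipschitz in $t$, and the vector $\bigl(y_i^0+f(i,y_i^0+t_0)\bigr)_{i\in V}$ belongs to $\cP(\tau+3\zeta)$ for every $t_0\in I_0$.
\end{defi}

Constants are admissible. Basic operations and convex combinations preserve admissibility.

\begin{defi}
A state of depth $h\le D$ and scale $\Delta\in\{K^6,2K^6,4K^6,\dots\}$ consists of a set $U\subset V$ with $|U|\le2h$, an event $\Omega$ of positive probability determined by $y_U$, and two functions $q,\ell\ge0$ of $y_U$ such that $q+\ell\le L$ and $\ell\le\Delta$ on $\Omega$.
\end{defi}

We regard $[q,q+\ell]$ as a random window. For a given state we put $[z]=\min\{(z-q)_+,\ell\}$ and
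\begin{gather*}
m(z)=\E_\mu\bigl[\,[z]\mid\Omega\bigr],\qquad
\tilde m(z)=\E_\mu\bigl[\min\{\log(1+e^{z-q}),\ell\}\mid\Omega\bigr],\\
x_e=\mu(y_{e^+}>y_{e^-}\mid\Omega).
\end{gather*}
Then $m\le\tilde m\le m+1$. The function $\tilde m$ is admissible. Indeed, for each value of $y_U$ we apply (R2) with $t_0+q$ and $\ell$ rounded to the nearest grid points. This changes each coordinate by at most $\zeta$, and it remains to average over $\Omega$. By (R1), we have $(c,x)\le1$ for all budgets. Finally, if $z=(e^+,t)$ and $z'=(e^-,t)$, then
\begin{equation}\label{eq.lip}
m(z)-m(z')\le\Delta x_e,\qquad \tilde m(z)-\tilde m(z')\le\Delta x_e .
\end{equation}
Below, $\E$ without a subscript refers to the random choices of the algorithm.

\head{3.3. The Algorithm}

Let $\gamma_h=(D+h)/(2D)$. To each state we assign a random admissible function $f$, which approximates $\gamma_hm$.

If $\Delta=K^6$ or $h=D$, the state is a {\em leaf}, and $f=\gamma_h\tilde m$. Otherwise we set
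$$
g=\frac{\Delta}{K^2},\qquad \nu=\frac{\Delta}{K^3},\qquad \varepsilon=\frac{\Delta}{K^4},\qquad R=\frac{\Delta}{K^5},\qquad S=\Lambda\nu .
$$
Note that $R\ge K$ and $\log(|Z|+1)\le\Lambda\le\varepsilon$. The function $f$ is built in three steps.

\smallskip
\noindent\textbf{Step 1. Two-point windows.} For each ordered pair $u,v\in Z$ we define
$$
q'=q+[u],\qquad \ell'=\omega\,([v]-[u])_+ ,
$$
where the constant $\omega\in[0,1]$ is chosen so that $\E_\mu[\ell'\mid\Omega]=\min\{g,(m(v)-m(u))_+\}$. This is possible by Jensen's inequality. Let $m_{uv}$ be defined as $m$, with the window $[q',q'+\ell']$. Whenever $\ell'>0$, we have $u\le q'$ and $v\ge q'+\ell'$. Therefore
\begin{equation}\label{eq.two}
m_{uv}(u)=0,\qquad m_{uv}(v)=\min\{g,\,(m(v)-m(u))_+\}.
\end{equation}

\noindent\textbf{Step 2. Splitting by length.} Let $\Delta_k=2^kK^6$. For each pair $u,v$ we split $\Omega$ into the events $\Omega_0=\{\ell'\le\Delta_0\}$ and $\Omega_k=\{\Delta_k/2<\ell'\le\Delta_k\}$, $k\ge1$. We put $p_k=\mu(\Omega_k\mid\Omega)$ and keep the indices with $p_k>0$. There are at most $\Lambda$ of them, and $\Delta_k\le\Delta$ for each.

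Add the nodes of $u$ and $v$ to $U$. Then each $\Omega_k$, with the functions $q',\ell'$, is a state of depth $h+1$ and scale $\Delta_k$, called a {\em child}. Marking its data by the index $k$, we have
\begin{equation}\label{eq.split}
\sum_kp_km^{k}=m_{uv},\qquad \sum_kp_kx^{k}=x,\qquad \sum_{k\ge1}p_k\Delta_k\le2g .
\end{equation}
We construct the functions $f^k$ of the children recursively and set $G_{uv}(z)=M\bigl((f^k(z))_k\bigr)$, where $M$ is given by Lemma~\ref{l.mean} for $R$ and the weights $p_k$.

\smallskip
\noindent\textbf{Step 3. The min-max formula.} We draw Gumbel variables $\xi_u,\xi_{uv}$ of scale $\nu$, called {\em shifts}, and clip them to $[-S,S]$. We put
\begin{align*}
H_u(z)&=\gamma_{h+1}\bigl(\tilde m(z)-m(u)\bigr)-2S,\\
\Sigma_u(z)&=e^{H_u(z)}+\sum_{v\in Z}e^{G_{uv}(z)+\xi_{uv}},\\
T_u(z)&=\gamma_hm(u)-\xi_u+\log\Sigma_u(z),\qquad\qquad f(z)=\min_{u\in Z}T_u(z).
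\end{align*}

All random choices, including those in different recursive calls, are independent. By induction, $f$ is admissible. The role of $H_u$ is to exclude from the minimum the points $u$ that lie far below $z$.

\head{3.4. Accuracy of the approximation}

\begin{lemma}\label{l.acc}
At a leaf, $|f-\gamma_hm|\le1$. At every other state the following hold for all outcomes of the random choices:

{\rm (i)} $\ |G_{uv}-\gamma_{h+1}m_{uv}|\le3\varepsilon$;

{\rm (ii)} $\ |f-\gamma_hm|\le3S\le g$;

{\rm (iii)} if $f(z)=T_u(z)$, then $H_u(z)\le\log\Sigma_u(z)-2\varepsilon$.
\end{lemma}
{\tt Proof.} The claim for leaves is clear, and we proceed by induction. By Lemma~\ref{l.mean}(i) and~\eqref{eq.split}, the error in (i) is at most
$$
\Lambda(R+1)+1+\sum_{k\ge1}p_k\Delta_k/K^2\ \le\ \Lambda(R+1)+1+2\varepsilon\ \le\ 3\varepsilon .
$$
For $u=z$, formula~\eqref{eq.two} gives $G_{zv}(z)\le3\varepsilon$ for all $v$. Also $H_z(z)<0$. Hence
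$$
f(z)\ \le\ T_z(z)\ \le\ \gamma_hm(z)+2S+4\varepsilon\ \le\ \gamma_hm(z)+3S .
$$
Now take any $u$ and let $\delta=m(z)-m(u)$. Then
$$
\log\Sigma_u(z)\ \ge\ \max\{\gamma_{h+1}\delta-2S,\ -3\varepsilon-S\}\ \ge\ \gamma_{h+1}\delta_+-2S ,
$$
and so $T_u(z)\ge\gamma_hm(z)+\delta_+/(2D)-3S$. This proves (ii).

If $u$ attains the minimum, the two bounds give $\delta_+\le12DS\le g$. By~\eqref{eq.two}, we then have $m_{uz}(z)=\delta_+$. The term $v=z$ yields $\log\Sigma_u(z)\ge\gamma_{h+1}\delta_+-3\varepsilon-S$, while $H_u(z)\le\gamma_{h+1}\delta_++1-2S$. Since $S\ge6\varepsilon$, we obtain (iii). \eop

\head{3.5. The cost of rounding}

For each link we fix two points $z_e=(e^+,t_e)$ and $z_e'=(e^-,t_e)$. They are used only in the analysis. The next lemma splits the difference $f(z_e)-f(z_e')$ into a part charged to the budgets and a part with very small expectation. We put
$$
\lambda=K^{-13},\qquad \beta_h=3K^{-2}(D-h+1)\,(1+1/\Lambda)^{3(D-h+1)} .
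$$
By~\eqref{eq.par}, $\beta_h\le3e^3\Lambda/K^2\le\Lambda^{-4}$.

\begin{lemma}\label{l.cost}
For each state of depth $h$ and scale $\Delta$ there are random numbers $a_e,b_e\ge0$, determined by the random choices used for its function $f$, such that:

{\rm (i)} $\ f(z_e)-f(z_e')\le a_e+b_e$;

{\rm (ii)} $\ \E\,b_e\le(K^{h-D}+2n^{-10})\Delta$, and $b_e=0$ if $\Delta=K^6$;

{\rm (iii)} with $\kappa=hK^6/\Delta$, every vector $c\ge0$ bounded above by some budget satisfies
$$
\E\,\exp\Bigl(\lambda\sum_ec_e\varphi_\kappa(a_e)\Bigr)\ \le\ 1+\beta_h\,(c,x).
$$
\end{lemma}
{\tt Proof.} Note that $\kappa\Delta\le K^7$. At a leaf of scale $K^6$ we take $a_e=\Delta x_e$ and $b_e=0$. Then (i) follows from~\eqref{eq.lip}. The exponent in (iii) is at most $2K^{-6}(c,x)$, which gives (iii). At any other leaf $h=D$, and we take $a_e=0$, $b_e=\Delta$.

Consider a state that is not a leaf, and assume the lemma for its children. By Lemma~\ref{l.acc}, $f(z_e)-f(z_e')\le2\Delta$. Call a link {\em heavy} if $x_e>K^{-4}$ and {\em light} otherwise. For heavy links we set $a_e=2\Delta$, $b_e=0$. Then
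\begin{equation}\label{eq.heavy}
\lambda\varphi_\kappa(a_e)\ \le\ 3\lambda K^7\ \le\ 3K^{-2}x_e .
\end{equation}
The rest of the proof has three parts.

\smallskip
\noindent\textbf{Part 1. One pair $u,v$.} We condition on the random choices of the children of this pair and apply Lemma~\ref{l.mean}(ii) to their numbers $a^k_e,b^k_e$. We obtain numbers $a'_{ek},b'_{ek}$. Their sums over $k$, denoted by $a_e^{uv},b_e^{uv}$, satisfy
$$
G_{uv}(z_e)-G_{uv}(z_e')\ \le\ a_e^{uv}+b_e^{uv}.
$$
By the induction hypothesis and~\eqref{eq.split},
\begin{equation}\label{eq.bpair}
\E\,b_e^{uv}\ \le\ 2g\,(K^{h+1-D}+2n^{-10}).
\end{equation}
The coefficient $\kappa_k=(h+1)K^6/\Delta_k$ of a child is at least $\kappa+3\Lambda/R$. Put
$$
Y_k=\exp\Bigl(\lambda\sum_ec_e\varphi_{\kappa_k}(a_e^k)\Bigr)-1,\qquad
Y_k'=\exp\Bigl(\lambda\sum_ec_e\varphi_{\kappa}(a'_{ek})\Bigr)-1 .
$$
Given the children, the second exponent is at most the first one, and its mean is at most $p_k$ times the first one. Since $e^t-1$ is convex and vanishes at zero, we get $Y_k'\le Y_k$ and $\E[Y_k'\mid\mbox{children}]\le p_kY_k$. Furthermore,
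$$
\prod_k(1+Y_k')-1\ \le\ \sum_kY_k'\prod_{l\ne k}(1+Y_l).
$$
The $Y_k$ are independent, and $\E\,Y_k\le\beta_{h+1}(c,x^k)\le\Lambda^{-4}$. We use the subadditivity of $\varphi_\kappa$, the identity $\sum_kp_kx^k=x$ and the bound $(1+\Lambda^{-4})^\Lambda\le1+1/\Lambda$. This gives, for every $c$ as in (iii),
\begin{equation}\label{eq.apair}
\E\,\exp\Bigl(\lambda\sum_ec_e\varphi_\kappa(a_e^{uv})\Bigr)\ \le\ 1+(1+1/\Lambda)\,\beta_{h+1}(c,x).
\end{equation}

\noindent\textbf{Part 2. A light link depends on few pairs.} Fix a light link and write $z=z_e$, $z'=z_e'$. With the shifts taken before clipping, define
\begin{gather*}
X_{uv}=\gamma_{h+1}m_{uv}(z')+\xi_{uv},\qquad X_u=\max_vX_{uv},\\
\widetilde X_u=\xi_u-\gamma_hm(u)-\max\{X_u,H_u(z')\}.
\end{gather*}
We call $(u,v)$ a {\em candidate} for $e$ if $\widetilde X_u\ge\max_{u'}\widetilde X_{u'}-8\varepsilon$ and $X_{uv}\ge X_u-8\varepsilon$. The set of candidates depends only on the shifts of the present state.

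We have $8\varepsilon=8\nu/K$. We apply Lemma~\ref{l.ties} to each family $(X_{uv})_v$ and, conditionally on all the $X_u$, to the family $(\widetilde X_u)_u$. Call $e$ {\em regular} if all the resulting events $\mathcal G$ occur and no shift is clipped. This fails with probability at most $2(|Z|+1)^2e^{-\Lambda}$. Let $n_e$ be the number of candidates if $e$ is regular, and zero otherwise. Conditioning first on all $X_u$ and $\xi_u$, we obtain
\begin{equation}\label{eq.ne}
n_e\le\Lambda^2,\qquad \E\,n_e\le(1+9/\Lambda^2)^2\le1+1/\Lambda .
\end{equation}

Let $e$ be regular, and let $f(z')=T_u(z')$. Then
$$
f(z)-f(z')\ \le\ \log\bigl(\Sigma_u(z)/\Sigma_u(z')\bigr).
$$
By Lemma~\ref{l.acc}(i), $|T_{u'}(z')+\widetilde X_{u'}|\le4\varepsilon$ for all $u'$. Hence $u$ satisfies the first condition in the definition of a candidate.

Since $e$ is light, $\Delta x_e\le\varepsilon$. Inequality~\eqref{eq.lip} also holds for $m_{uv}$. So, if $(u,v)$ is not a candidate, then
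$$
G_{uv}(z)+\xi_{uv}\ \le\ X_{uv}+4\varepsilon\ \le\ X_u-4\varepsilon\ \le\ \log\Sigma_u(z')-\varepsilon .
$$
By~\eqref{eq.lip} and Lemma~\ref{l.acc}(iii), also $H_u(z)\le\log\Sigma_u(z')-\varepsilon$. Together these terms contribute at most $(|Z|+1)e^{-\Lambda}\Sigma_u(z')$ to $\Sigma_u(z)$. Each remaining term exceeds its value at $z'$ by a factor of at most $\exp(a_e^{uv}+b_e^{uv})$. Therefore (i) holds with
$$
a_e=\sum_{\rm candidates}a_e^{uv},\qquad b_e=(|Z|+1)e^{-\Lambda}+\sum_{\rm candidates}b_e^{uv}.
$$
If a light link is not regular, we take $a_e=0$, $b_e=2\Delta$.

\smallskip
\noindent\textbf{Part 3. Summation over the pairs.} The shifts are independent of the numbers $a_e^{uv},b_e^{uv}$. From~\eqref{eq.bpair}, \eqref{eq.ne} and $e^{-\Lambda}\le n^{-100}$ we get
$$
\E\,b_e\ \le\ 4K^{-2}(K^{h+1-D}+2n^{-10})\Delta+n^{-10}\Delta ,
$$
which implies (ii).

To prove (iii), we fix the shifts and put $n_e=0$ for heavy links. To each pair $(u,v)$ we apply~\eqref{eq.apair}, with $c$ restricted to the regular light links for which this pair is a candidate. Different pairs are independent. With~\eqref{eq.heavy}, this bounds the conditional expectation in (iii) by $e^W$, where
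$$
W\ =\ 3K^{-2}(c,x)+(1+1/\Lambda)\,\beta_{h+1}\sum_ec_ex_en_e .
$$
Since $(c,x)\le1$ and $n_e\le\Lambda^2$, we have $W\le1/\Lambda$. Hence $e^W\le1+(1+1/\Lambda)W$. By~\eqref{eq.ne},
$$
\E\,e^W\ \le\ 1+(1+1/\Lambda)^3\,(3K^{-2}+\beta_{h+1})\,(c,x)\ \le\ 1+\beta_h(c,x).
$$
\eop

\head{3.6. The outer iteration}

{\tt Proof of Proposition~\ref{p.step}.} We start from the state of depth zero with no conditioning, with $q=0$, $\ell=L$, and with the smallest possible scale $\Delta$. Either it is a leaf of scale $K^6$, or $\Delta<2L$. By Lemma~\ref{l.acc}, its function satisfies $|f-m/2|\le L/12$. We have $m(i,t)=L$ for $t\le-2L$ and $m(i,t)=0$ for $t\ge L$. Therefore
\begin{equation}\label{eq.drop}
f(i,t)-f(i,t')\ \ge\ L/3\qquad\mbox{if } t\le-2L,\ t'\ge L .
\end{equation}
We choose $t_0\in I_0$ uniformly and independently of $f$, and put $\Psi_i(t)=t+f(i,t+t_0)$. Let $y_i^1$ be a point of $\zeta\z$ within $\zeta$ of $\Psi_i(y_i^0)$. Then $y^1\in\Gamma_{2L}^V$, and $y^1\in\cP(\tau+5\zeta)$ because $f$ is admissible.

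For fixed $t_0$ we apply Lemma~\ref{l.cost} with $t_e=y^0_{e^+}+t_0$. For a link $e=(i,j)$ it gives
$$
y_i^1-y_j^1\ \le\ \Psi_j(y_i^0)-\Psi_j(y_j^0)+a_e+b_e+2\zeta .
$$
The function $\Psi_j$ is non-decreasing and $1$-Lipschitz. If $s=y_i^0-y_j^0\le0$, we put $\theta_e=0$. Otherwise $\Psi_j(y_i^0)-\Psi_j(y_j^0)=\theta_es$ with $\theta_e\in[0,1]$, and
$$
(1-\theta_e)\,s\ =\ f(j,y_j^0+t_0)-f(j,y_j^0+t_0+s).
$$
The sum of the right-hand side over $t_0\in I_0$ telescopes to $s/\zeta$ differences of the form~\eqref{eq.drop}. As $|I_0|\le6L/\zeta$, we get $\E(1-\theta_e)\ge1/18$. Thus~\eqref{eq.step} holds with $\eta_e=a_e+(b_e-\zeta)_+$.

Since $K^{-D}\le n^{-5}$ and $L/\zeta\le n$, Markov's inequality shows that $b_e>\zeta$ has probability at most $3n^{-4}$. For each budget, Lemma~\ref{l.cost}(iii) shows that $\sum_ec_e\min\{1,a_e\}>K^{14}$ has probability at most $2e^{-K}$. There are at most $n$ links and $n$ budgets, so the total failure probability is below $1/n$.

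The recursion has at most $(1+\Lambda|Z|^2)^D=n^{O(D)}$ states. Basic operations are $1$-Lipschitz in the maximum norm. Hence it suffices to sample the random parameters and evaluate the formulas with $n^{O(D)}$ bits in order to find $y^1$. \eop

{\tt Proof of Theorem~\ref{th.round}.} We apply Proposition~\ref{p.step} successively $T=\lceil18\log(20n^2)\rceil$ times, with fresh randomness. Each time $L$ doubles and $\tau$ grows by $5\zeta$. The same witness serves in all steps. Throughout we use the parameter $n'=2^Tn=n^{O(1)}$ in place of $n$, and $K=\max\{\Lambda^3,\lceil(n')^{1/r}\rceil\}$. Then $D\le5r$. The final vector $y$ lies in $\cP((3+5T)\zeta)$ and satisfies
$$
s_e(y)\ \le\ 2L\prod_{t=1}^T\theta_e^{(t)}+\sum_{t=1}^T\eta_e^{(t)}+3T\zeta .
$$
The expectation of the first term is at most $2n\zeta\,(17/18)^T\le\zeta/(10n)$. So with probability at least $9/10$ this term is at most $\zeta$ for all links. Put $\phi_e=\sum_t\min\{1,\eta_e^{(t)}\}$. With probability at least $1-T/n'\ge9/10$ we have $(c,\phi)\le TK^{14}$ for all budgets. \eop

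\head{4. The closest stable matrix}

The inequality $\rho(A)\le1$ can be tested in polynomial time, so we assume $\rho(A)>1$.

\head{4.1. Reduction to removing pieces of entries}

Let $\sigma_+$ be the minimum in~\eqref{eq.prob} under the additional constraint $X\le A$. In the Frobenius norm $\sigma_+=\sigma_*$, because $X$ can be replaced by $\min\{X,A\}$. In the Euclidean norm this replacement may increase the distance, and we need the following lemma, proved in the Appendix.

\begin{lemma}\label{l.mono}
In the Euclidean norm, $\sigma_+\le(1+\log_2d)\,\sigma_*$.
\end{lemma}

Let $X_+$ attain $\sigma_+$, and let $a_{\min}$ be the smallest positive entry of $A$. The entries of $A-X_+$ are at most $\sigma_+$, so $X_+\ge(1-\sigma_+/a_{\min})A$. Hence $\sigma_+\ge a_{\min}(1-1/\rho(A))$. The number $\rho(A)-1$ is a nonzero root of an integer polynomial of length $N^{O(1)}$. Consequently $|\log\sigma_+|\le N^{O(1)}$, and a list of $N^{O(1)}$ powers of two contains a number
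\begin{equation}\label{eq.guess}
\sigma\in[2\sigma_+,\,4\sigma_+].
\end{equation}
We run the construction below for every $\sigma$ in this list.

Let $F$ have the entries $(a_{ij}-\sigma)_+$. Under~\eqref{eq.guess}, $F$ is strictly smaller than $X_+$ on the support of $F$, so $\rho(F)<1$. Values of $\sigma$ with $\rho(F)\ge1$ are discarded.

Let $J=\lceil\log_2d\rceil$. We split each positive entry $b$ of $A-F$ into $J+1$ {\em pieces} of weights $b/2,b/4,\dots,b/2^J,b/2^J$. A piece $\pi$ has weight $w_\pi$ and position $(i_\pi,j_\pi)$. For a vector $t$ with coordinates $t_\pi\in[0,1]$, let $X(t)$ be obtained from $F$ by adding $t_\pi w_\pi$ at the position of each piece $\pi$.

Each of the numbers $b,b/2,\dots,b/2^J$ is the total weight of a set of pieces, and $b\le\sigma$. So under~\eqref{eq.guess} there is a $0/1$ vector $t^*$ such that the matrix $W^*=A-X(t^*)$ satisfies
$$
A-X_+\ \le\ W^*\ \le\ 2(A-X_+)+(\sigma/d)\,\one\one^T .
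$$
Hence $X(t^*)$ is stable and $\|W^*\|\le2\sigma$. A piece with $t^*_\pi=0$ is called {\em removed}.

Define a non-negative matrix $\widehat B$, indexed by the pieces, by
$$
\widehat B_{\pi\pi'}\ =\ \bigl((I-F)^{-1}\bigr)_{j_\pi i_{\pi'}}\,w_{\pi'} .
$$
The regular splitting theorem~\cite[Chapter 3]{V} states that, for $F,P\ge0$ with $\rho(F)<1$, we have $\rho(F+P)<1$ if and only if $\rho((I-F)^{-1}P)<1$. By scaling and continuity, the same holds for the non-strict inequalities. Take $P=X(t)-F$. The matrices $(I-F)^{-1}P$ and $\widehat B\,{\rm diag}(t)$ are products of the same two rectangular factors in opposite orders. Thus
\begin{equation}\label{eq.equiv}
\rho(X(t))\le1\quad\Longleftrightarrow\quad\rho\bigl(\widehat B\,{\rm diag}(t)\bigr)\le1 .
\end{equation}

\head{4.2. The budgets}

We use a set of $O(\log N)$ {\em labels}. There will be one link $(\pi,k)$ for each piece $\pi$ and each label $k$.

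\smallskip
\noindent\textbf{The Frobenius norm.} There is a single label and a single budget, with coefficients $w_\pi^2/(4\sigma^2)$.

\smallskip
\noindent\textbf{The Euclidean norm.} The labels are the integers $k$ with $|k|\le\lceil\log_2 (3d)\rceil$. For each label $k$ and each row there is a budget with the coefficient $2^kw_\pi/(3\sigma)$ on the links $(\pi,k)$ of that row. For each label $k$ and each column there is a budget with the coefficient $2^{-k}w_\pi/(6\sigma)$ on the links $(\pi,k)$ of that column. All other coefficients are zero.

\begin{lemma}\label{l.labels}
Under~\eqref{eq.guess}, the removed pieces can be given labels $k_\pi$ so that the links $(\pi,k_\pi)$ have total cost at most one in every budget.
\end{lemma}
{\tt Proof.} In the Frobenius norm this follows from $\|W^*\|_F\le2\sigma$. In the Euclidean norm, the positive matrix $W'=W^*+(\sigma/d)\one\one^T$ has norm at most $3\sigma$. Its leading singular vectors $u,v$ are positive and satisfy $W'v\le3\sigma u$ and $W'^Tu\le3\sigma v$. As all entries of $W'$ are at least $\sigma/d$, we have $1/(3d)\le v_j/u_i\le3d$. Give the position $(i,j)$ the label $k$ for which $2^k\le v_j/u_i<2^{k+1}$. The same two inequalities show that the entries of $W^*$ with label $k$ have row sums at most $3\sigma2^{-k}$ and column sums at most $6\sigma2^k$. \eop

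\head{4.3. Proof of Theorem~\ref{th.main}}

For each piece $\pi$ we arrange its links in a directed path from a node $\pi^{\rm in}$ to a node $\pi^{\rm out}$. The paths of different pieces are disjoint. The matrix $B$ has the entry $\widehat B_{\pi\pi'}$ in row $\pi^{\rm in}$ and column $\pi'^{\,\rm out}$, and zeros elsewhere.

Let $\zeta=N^{-2}$. Choose a positive integer $L_0\le N^{O(1)}$ with $e^{-L_0}\widehat B\one\le\one$. The vector $y^0$ that equals $0$ at the nodes $\pi^{\rm in}$ and $-L_0$ at all other nodes belongs to $\cP(0)$.

We next construct a witness under~\eqref{eq.guess}. By~\eqref{eq.equiv}, the vector
$$
u\ =\ \bigl(I-(1-\zeta)\widehat B\,{\rm diag}(t^*)\bigr)^{-1}\one
$$
is well defined, and $u\ge\one$. By Cramer's rule, $\log u_\pi\le N^{O(1)}$. Give all nodes of the path of $\pi$ the value $\log u_\pi$, with one exception: if $\pi$ is removed, the nodes after the link $(\pi,k_\pi)$ get the value $-L_0$. Since
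$$
\widehat B\,{\rm diag}(t^*)\,u+e^{-L_0}\widehat B\one\ \le\ \frac{u-\one}{1-\zeta}+\one\ \le\ e^{2\zeta}u ,
$$
this vector lies in $\cP(2\zeta)$. Rounding it down to $\zeta\z$ gives a vector of $\cP(3\zeta)\cap\Gamma_L^V$ with $L=N^{O(1)}$. Only the links $(\pi,k_\pi)$ have positive excess. By Lemma~\ref{l.labels}, it is a witness.

We apply Theorem~\ref{th.round} with $n=N^{O(1)}$ and obtain $y\in\cP(\tau)$. Let $t_\pi\ge0$ be a rational lower approximation, within $\zeta$, of $\min\{1,\exp(y_{\pi^{\rm out}}-y_{\pi^{\rm in}}-\tau)\}$. The positive vector $v_\pi=\exp(y_{\pi^{\rm in}})$ satisfies $\widehat B\,{\rm diag}(t)\,v\le v$. By~\eqref{eq.equiv}, the matrix $X(t)$ is stable. This holds for every outcome, whether or not $\sigma$ satisfies~\eqref{eq.guess}.

Suppose now that~\eqref{eq.guess} holds and that the event of Theorem~\ref{th.round} occurs. Write $(c,\phi)\le\Theta$ for its bound on the budgets. Then
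$$
1-t_\pi\ \le\ \sum_k\phi_{(\pi,k)}+O(\zeta\log^2N),
$$
and we may assume that all $\phi_e\le1$. Let $W_k$ be the matrix obtained by adding up the numbers $\phi_{(\pi,k)}w_\pi$ at the positions of the pieces. The pieces at one position weigh at most $\sigma$ in total, and both norms are monotone on non-negative matrices. Therefore
$$
\|A-X(t)\|\ \le\ \sum_k\|W_k\|+O(d\,\zeta\log^2N)\,\sigma\ \le\ \sum_k\|W_k\|+O(\sigma).
$$
In the Frobenius norm there is one label, and the Cauchy--Schwarz inequality gives
$$
\|W_k\|_F^2\ \le\ (J+1)\sum_\pi\phi_{(\pi,k)}w_\pi^2\ \le\ 4(J+1)\Theta\sigma^2 .
$$
In the Euclidean norm, $W_k$ has row sums at most $3\Theta\sigma2^{-k}$ and column sums at most $6\Theta\sigma2^k$. By Schur's inequality, $\|W_k\|_2^2$ is at most the product of these bounds, which is $18\Theta^2\sigma^2$.

In both cases $\|A-X(t)\|=O(\Theta\log N)\,\sigma$, and $\sigma=O(\log N)\,\sigma_*$ by Lemma~\ref{l.mono}. We compute the distances to $A$ within a factor of two and return the best of the zero matrix and the matrices found for the various $\sigma$. \eop

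\head{5. How small can the factor be?}

A {\em feedback arc set} of a digraph is a set of arcs that meets every directed cycle. The connection between acyclic subgraphs and closest stable matrices was studied by Cvetkovi\'c and Protasov~\cite{CP}. In the Frobenius norm it gives the following simple comparison.

Let $A$ be twice the adjacency matrix of a digraph whose smallest feedback arc set has $k$ arcs. Deleting those arcs leaves a nilpotent matrix, so $\sigma_*^2\le4k$. Conversely, if $X\ge0$ is stable, the product of its entries along any cycle is at most one. Hence the arcs with $x_{ij}\le1$ form a feedback arc set, of size at most $\|A-X\|_F^2$. Thus a factor $\Theta$ for~\eqref{eq.prob} gives the factor $4\Theta^2$ for the minimum feedback arc set.

Under the Unique Games Conjecture, every constant factor for the latter problem is NP-hard~\cite{GHMRC}. The preprint~\cite{O} states this without the conjecture for the equivalent vertex problem. Subject to either of these, the polylogarithmic factor for the Frobenius norm in Theorem~\ref{th.main} cannot be replaced by a constant, unless NP has randomized quasi-polynomial algorithms. We make no such claim for the Euclidean norm.

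\head{6. Positive Hurwitz stability}

A Metzler matrix has non-negative entries off the diagonal. We call it stable if its spectral abscissa $\alpha(X)$ is at most zero.

\begin{cor}
Theorem~\ref{th.main} holds, in both norms, for the problem of finding the closest stable Metzler matrix to a rational Metzler matrix $A$.
\end{cor}
{\tt Proof.} Assume $A\ne0$ and put $s=2\sum_{i,j}|a_{ij}|$. The zero matrix is feasible, so an optimal $X$ satisfies $\|X-A\|\le s/2$. Hence $I+A/s$ and $I+X/s$ are non-negative. Whenever $I+X/s\ge0$, the Perron--Frobenius theorem gives $\rho(I+X/s)=1+\alpha(X)/s$. So the minimum for $A$ equals $s$ times the minimum in~\eqref{eq.prob} for $I+A/s$. We apply Theorem~\ref{th.main} to this matrix and convert its output $Y$ into $s(Y-I)$. \eop

\head{Appendix}

\noindent{\tt Proof of Lemma~\ref{l.mean}.} For $J=1$ we take the identity. Let $J=2$, with weights $1-p$ and $p$. Put $T=R/(p(1-p))$, choose $\chi$ uniformly in $[0,T)$, and define
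$$
M(y_1,y_2)\ =\ \min_{t\in\chi+T\z}\ \log\bigl(e^{y_1+pt}+e^{y_2-(1-p)t}\bigr).
$$
With $u=y_2-y_1-t$, the expression under the minimum equals
$$
(1-p)y_1+py_2+\psi(u),\qquad \psi(u)=\log\bigl(e^{-pu}+e^{(1-p)u}\bigr)\ \ge\ 0 .
$$
Some allowed $u$ lies in $[-(1-p)T,pT]$, where $\psi\le R+1$. So the error of $M$ lies in $[0,R+1]$.

The function $\psi$ is strictly convex and tends to infinity on both sides. Let $u_0$ solve $\psi(u_0)=\psi(u_0+T)$. The minimum is attained at the allowed value $u\in[u_0,u_0+T)$, so it is easy to evaluate. For fixed $y$, this value is uniformly distributed. The function $M$ is $1$-Lipschitz in $y_2$, and almost everywhere
$$
\partial M/\partial y_2\ =\ p+\psi'(u)\ =\ 1/(1+e^{-u}).
$$
The mean of this derivative is $p$. Hence, if $y_2$ grows by $s\ge0$, the increment $s'$ of $M$ satisfies $0\le s'\le s$ and $\E\,s'=ps$. We claim that
\begin{equation}\label{eq.gate}
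\E\min\{1,s'\}\ \le\ p\,\bigl(\min\{1,s\}+3s/R\bigr).
\end{equation}
This is clear for $s\le1$, so let $s>1$. On each of the half-lines $u<0$ and $u\ge0$, the function $1/(1+e^{-u})$ differs from $1_{u\ge0}$ by $\log2<1$ in the $L_1$ norm. Therefore the interval $I=[u_0,u_0+T)\cap[0,\infty)$ has length at most $pT+1$. As $y_2$ grows, $u$ moves with unit speed modulo $T$. It meets $I$ with probability at most $(pT+1+s)/T$. The expected increment gained outside $I$ is at most $s/T$. So $\E\min\{1,s'\}\le p+3s/T$, and~\eqref{eq.gate} follows from $1/T\le p/R$.

Thus $\E\,\varphi_\kappa(s')\le p\,\varphi_{\kappa+3/R}(s)$. By symmetry, the same statements hold for $y_1$ with the weight $1-p$.

For general $J$ we write the weighted mean as a composition of $J-1$ binary means and replace each of them by an independent function of the above form. The errors add up to at most $J(R+1)$, which gives (i). An increment of the $k$th argument passes through fewer than $J$ binary functions, with weights whose product is $p_k$. We apply the above estimates to them in turn, conditioning on the previous ones. Finally, $M(y)\le M(y'+a+b)$ by monotonicity. We pass from $y'$ to $y'+a+b$ by adding the numbers $a_k$ and $b_k$ one at a time, and take the increments of $M$ as $a_k'$ and $b_k'$. This gives (ii). \eop

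\noindent{\tt Proof of Lemma~\ref{l.ties}.} Let $X=\max_iX_i$ and $W=\sum_ie^{(d_i-X)/\nu}$. The distribution function of $X$ is $\exp(-\sum_ie^{(d_i-t)/\nu})$, so $W$ is a standard exponential variable. Thus $W>\Lambda$ has probability $e^{-\Lambda}$.

Given $X$ and the maximizing index, the other $X_i$ are independent, each conditioned to be at most $X$. Such an $X_i$ exceeds $X-8\nu/K$ with probability
$$
1-\exp\bigl(-e^{(d_i-X)/\nu}(e^{8/K}-1)\bigr)\ \le\ 9K^{-1}e^{(d_i-X)/\nu}.
$$
If $W\le\Lambda$, then $Q-1$ is conditionally a sum of independent indicators with mean at most $9\Lambda/K\le9/\Lambda^2$. It is at least $\Lambda$ with probability at most $(9/\Lambda^2)^\Lambda\le e^{-\Lambda}$. We take $\mathcal G=\{W\le\Lambda,\ Q\le\Lambda\}$. \eop

\noindent{\tt Proof of Lemma~\ref{l.mono}.} Let $X\ge0$ with $\rho(X)<1$, and put $P=A-X\le A$. Such matrices $X$ are dense in the feasible set, so it suffices to show that $\sigma_+\le(1+\log_2d)\|P\|_2$.

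Choose $v>0$ with $Xv\le v$. The set $\mathcal W=\{W:\ 0\le W\le A,\ Wv\ge Pv\}$ is convex and compact, and it contains $A$. For $W\in\mathcal W$ we have $(A-W)v\le v$, so $A-W$ is stable.

For $W\ge0$, the norm $\|W\|_2$ is the maximum of $\sum_{i,j}W_{ij}\sqrt{p_iq_j}$ over probability vectors $p,q$. This expression is linear in $W$ and concave in $(p,q)$. By the minimax theorem, there are Euclidean unit vectors $f,g\ge0$ with $\sigma_+\le\min_{W\in\mathcal W}f^TWg$. By linear programming duality, for some vector $\lambda\ge0$ this minimum equals
$$
\lambda^TPv-\sum_{i,j}a_{ij}(\lambda_iv_j-f_ig_j)_+ .
$$
Since $P\le A$, it is at most
$$
\sum_{i,j}P_{ij}\min\{\lambda_iv_j,\,f_ig_j\}\ =\ \int_0^1f^TP_t\,g\ dt ,
$$
where $P_t$ keeps the entries of $P$ with $\lambda_iv_j>tf_ig_j$ and has zeros elsewhere.

It remains to use the standard dyadic bound for triangular truncation. Order the columns by increasing $g_j/v_j$. In each row the kept positions form an initial segment. Split it into dyadic intervals of distinct lengths, according to the binary expansion of its length. The intervals of one length form rectangular submatrices of $P$ with pairwise disjoint rows and columns. Their sum therefore has norm at most $\|P\|_2$. There are at most $1+\log_2d$ lengths, so $\|P_t\|_2\le(1+\log_2d)\|P\|_2$. \eop

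\end{document}
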